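# Equivariant genera of strongly invertible knots with homogeneous diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirasawa, Hiura and Sakuma determined the equivariant genera of marked strongly invertible 2-bridge knots. We determine the equivariant genus of every marked strongly invertible knot that has a symmetric homogeneous diagram, for instance a symmetric alternating or positive diagram. We deduce closed formulas for special alternating diagrams and for a large class of Montesinos knots. We also obtain a criterion for the existence of an invariant minimal genus Seifert surface, and a sharp bound in terms of crossings.

## 1. Introduction

A *marked strongly invertible knot* $(K,h,\delta)$ consists of a knot $K\subset S^3$, a half-turn $h$ preserving $K$ whose axis $A$ meets $K$ in two points, and one of the two arcs $\delta,\delta^c$ into which these points cut $A$. Its *equivariant genus* $g(K,h,\delta)$ is the least genus of an $h$-invariant Seifert surface $S$ with $S\cap A=\delta$.

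### Previous results

Hirasawa, Hiura and Sakuma [HHS1] proved that $g(K,h,\delta)=g(K)$ for fibred knots, and that in general the difference is unbounded. In [HHS2] they settled the 2-bridge case. Write $[x_1,x_2,\dots]=1/(x_1-1/(x_2-\cdots))$. For $K=K[2a_1,2b_1,\dots,2a_m,2b_m]$, with its standard inversion and short arc $\tau$, they obtained
$$g(K,h,\tau)=g(K)+\sum_i(|a_i|-1),\qquad g(K,h,\tau^c)=g(K)+\#\{i:|b_i|>1\}.\tag{1}$$
The other inversion either comes from the reversed continued fraction or has both equivariant genera equal to $g(K)$.

To my knowledge, (1) remains the most general exact computation in which the equivariant genus exceeds the genus. Real knot Floer homology has since been developed [X], but the direct analogue of genus detection fails for it [BGX].

### Diagrams and blocks

Let $D$ be a diagram of $K$, without nugatory crossings, on a sphere $P$, and suppose that $h$ preserves $P$ and $D$. We call $D$ *transvergent* if $A\subset P$. We call it *intravergent* if $A$ meets $P$ perpendicularly in two *poles*.

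The Seifert circles cut $P$ into *regions*. Record each crossing by a short arc joining two circles. For a region $R$, collapse each complementary disc to a point. The arcs in $R$ then form a connected bipartite plane graph $G_R$, whose vertices we colour black and white.

The *blocks* of $D$ are the maximal 2-connected subgraphs of the graphs $G_R$, with multiple edges allowed. Each face of a block is bounded by a simple cycle. The diagram is *homogeneous* if within each block all crossings have the same sign. Alternating and positive diagrams are homogeneous.

### The transvergent formula

At a crossing on the axis, $h$ exchanges the two strands and reverses the orientation of $K$. Both strands therefore cross $A$ in the same direction, and the arc recording the crossing lies along $A$. Shade the regions alternately, so that $\delta$ lies in shaded regions except where it runs along such arcs.

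Let $G$ be an invariant block. Let $\Delta$ be one of the two closed discs into which the axis cuts its sphere, and put $H=G\cap\Delta$. Let $X$ be the set of vertices on the axis and $I$ the set of other vertices of $H$. Put $n=|X|$; by 2-connectivity, $n\ge2$.

The set $X$ cuts the axis into $n=\ell+r$ arcs. Of these, $\ell$ are edges. The other $r$, called *gaps*, each bisect an invariant face.

A *corner* of $H$ is an angle in $\Delta$ between two consecutive edges at a vertex. A *state* $s$ is a family of non-crossing arcs in the faces of $H$ in $\Delta$, with exactly one arc end in each corner. Each arc is of one of two kinds:

- a *chord*, which joins two corners;
- a *spoke*, which joins a corner to an interior point of a gap, called its *foot*. Distinct spokes have distinct feet.

There are finitely many states up to isotopy.

A set $C\subset I$ *covers* $s$ if any two vertices of $I\setminus C$ are joined by equally many chords and edges. Let $\operatorname{ch}(s,C)$ and $\operatorname{ed}(C)$ count the chords and the edges of $H$ with both ends in $X\cup C$. Define
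$$w(s,C)=n-1+2|C|+\operatorname{ch}(s,C)-\operatorname{ed}(C),\qquad \varepsilon(G)=\min_{C\text{ covers }s}w(s,C).$$

**Theorem A.** *If $D$ is homogeneous and transvergent, then*
$$g(K,h,\delta)=g(K)+\sum_G\varepsilon(G),$$
*where $G$ runs over the invariant blocks in shaded regions.*

### The intravergent formula

Suppose that one pole is a crossing $e_0$, and let $G$ be its block. The other pole then lies in a face $f_0$ of $G$. The *short arc* of $A$ is the one running between the two strands of $e_0$.

A *route* is a sequence $v_0,\dots,v_m$ $(m\ge0)$ of vertices of alternating colours such that:

- $v_0$ is a white vertex of $f_0$, and $v_m$ is an end of $e_0$;
- for $i<m$, if $v_i$ is white then it is adjacent to $v_{i+1}$;
- for $i<m$, if $v_i$ is black then it lies on a common face with $v_{i+1}$.

Let $d(G)+1$ be the least number of $h$-orbits of vertices met by a route.

**Theorem B.** *Let $D$ be homogeneous and intravergent. If a pole is a crossing and $\delta$ is the long arc, then $g(K,h,\delta)=g(K)+d(G)$. In all other cases $g(K,h,\delta)=g(K)$.*

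### Closed forms

**Corollary C.** *For an invariant block $G$ of a homogeneous transvergent diagram:*

1. $\min\{n/2-1,\ \ell/2+1\}\le\varepsilon(G)\le\lfloor\ell/2\rfloor+r-1$.
2. *If $r\le1$, then $\varepsilon(G)=\lceil n/2\rceil-1$.*
3. *If $n=2$, then $\varepsilon(G)$ is $0$ when the two vertices of $X$ are adjacent, and $1$ otherwise.*

*Hence $g(K,h,\delta)=g(K)$ if and only if every shaded invariant block has exactly two vertices on the axis and these are adjacent.*

**Corollary D.**

1. *If $D$ is a prime special alternating transvergent diagram with $j$ crossings on $\delta^c$, then $g(K,h,\delta)=g(K)+\lfloor j/2\rfloor$.*
2. *If $D$ is any symmetric homogeneous diagram with $c$ crossings and $b$ blocks, then $2g(K,h,\delta)\le c-b$. Equality holds for the standard diagrams of the torus knots $T(2,c)$.*

Next let $K=M(e;\beta_1/\alpha_1,\dots,\beta_k/\alpha_k)$ be a Montesinos knot with $\alpha_1$ even. We may normalise it so that $|\beta_i|<\alpha_i$ and $e,\beta_2,\dots,\beta_k$ are even (cf. [HM]). Then
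$$\beta_i/\alpha_i=[2b_{i1},2a_{i1},2b_{i2},2a_{i2},\dots]$$
with nonzero entries. The length is odd for $i=1$ and even otherwise.

The half-turn $h$ about the circle running through all the tangles is a strong inversion. Let $\tau$ be the arc of the axis contained in the first tangle.

**Corollary E.** *If $e\ne0$, then*
$$g(K,h,\tau)=g(K)+\frac{|e|}2-1+\sum_{i,j}(|a_{ij}|-1),\qquad g(K,h,\tau^c)=g(K)+\#\{(i,j):|b_{ij}|>1\}.$$
*If $e=0$, $k\ge2$, and all $\beta_i$ have the same sign, put $q=\#\{i:|b_{i1}|>1\}$. Then*
$$g(K,h,\tau)=g(K)+\sum_{i,j}(|a_{ij}|-1),$$
$$g(K,h,\tau^c)=g(K)+\#\{(i,j):j\ge2,\ |b_{ij}|>1\}+\min\{k-1,\ q+1\}.$$

The case $k=1$ is formula (1). For $k\ge3$, the knots with $e=0$ and mixed signs are non-alternating [LT]. So Corollary E covers every alternating Montesinos knot with an even denominator.

**Example.** The knot $7_2$ has a single block, consisting of a path $x_0\cdots x_5$ and two edges $x_0x_5$. Drawn transvergently it has five crossings on the axis, which gives equivariant genera $3$ and $1$. Drawn intravergently it has the optimal route $x_0,x_5,x_2$, which gives $2$ and $1$. These values agree with the table in [HHS2].

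**Scope.** A strong inversion of an alternating knot may be visible in its alternating diagrams only up to flypes [B]. Many such inversions have symmetric homogeneous diagrams, as in Corollary E, but I do not claim that all do.

### Results and ideas used

The main proofs rely on two published theorems.

- **[C]** Seifert's algorithm applied to a homogeneous diagram gives a minimal genus surface.
- **[HHS1, Theorem 1.4]** If $F$ is a minimal genus Seifert surface and $F,hF$ have disjoint interiors, then $g(K,h,\delta)$ is realised by a surface whose interior misses $F\cup hF$.

Section 2 follows the strategy of [HHS2], using Gabai's product decompositions [G]. Section 3 uses a two-ball decomposition in the manner of Menasco [M] and Adams–Kindred [AK]. Counting circuits by a mod 2 nullity goes back to Cohn and Lempel [CL].

## 2. Reduction to blocks

We first deal with the easy cases of Theorem B. If $\delta$ is the short arc at a crossing, Seifert's algorithm gives an invariant surface containing it [BI, Proposition 1].

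If neither pole is a crossing, both poles lie on one invariant Seifert circle, whose two sides are exchanged. Span this circle by an invariant disc containing $\delta$, and span the other circles by discs exchanged in pairs. Again Seifert's algorithm gives an invariant surface. In both cases the genus is $g(K)$ by [C].

From now on, in the intravergent case, one pole is a crossing and $\delta$ is the long arc. No Seifert circle is then invariant, since $h$ would act freely on it and so preserve its orientation. We shade the regions alternately, so that the region containing $e_0$ is shaded.

### Two disjoint Seifert surfaces

Choose an invariant family of disjoint 2-spheres, one meeting $P$ in each Seifert circle. In the intravergent case they miss $A$. Join the spheres by a thin tube around each crossing arc, obtaining a closed invariant surface $\Sigma$. Place $K$ on $\Sigma$ so that it runs along the equators and makes a half twist along each tube.

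The knot cuts each sphere into two hemispheres and each tube into two strips. Each strip joins an upper hemisphere to a lower one. The Seifert graph is connected and bipartite, so $K$ cuts $\Sigma$ into two Seifert surfaces $F,F'$. Each has one disc per circle and one band per crossing, and so has genus $g(K)$.

The axis meets $\Sigma$ only in $K\cap A$. Near these points $h$ rotates $\Sigma$ by a half-turn, so $F'=hF$. Let $M$ be the closed side of $\Sigma$ containing $\delta$. The spheres cut $S^3$ into chambers, one for each region. The manifold $M$ consists of the shaded chambers with their solid tubes removed, together with the solid tubes in the unshaded chambers.

### The defect

We consider compact 3-manifolds $N$ with an involution and an invariant curve system $\gamma\subset\partial N$, where the fixed set consists of arcs ending on $\gamma$. A properly embedded surface is *admissible* if it is invariant, has boundary $\gamma$, contains the fixed set, and has no closed component. Put
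$$\operatorname{def}(N)=\tfrac12\Big(\chi(N)-\max_{S\text{ admissible}}\chi(S)\Big).$$

Any surface $S$ properly embedded in $M$ with boundary $K$ is orientable, because $S\cup F$ is a closed surface in $S^3$. Also $\chi(M)=\chi(F)$. Thus [HHS1, Theorem 1.4] gives
$$g(K,h,\delta)=g(K)+\operatorname{def}(M).\tag{2}$$

We will use *paired compression*: surger an admissible surface along two disjoint discs exchanged by $h$, and discard closed components. Surgery raises $\chi$ by $4$ and creates at most two closed components, none of which meets the axis. So the result is admissible, and $\chi$ has not decreased.

A *product disc* is a properly embedded disc meeting $\gamma$ in two points. After cutting along it, we close up $\gamma$ by one arc in each copy of the disc.

**Lemma 2.1.** *The defect is unchanged by cutting along two disjoint product discs exchanged by $h$, or along an invariant product disc met transversally by the axis.*

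*Proof.* A generic admissible surface meets each disc in one arc and some circles. In an invariant disc the arc is invariant, so it passes through the fixed point and its two sides are exchanged. In either case, paired compressions remove all the circles.

Cutting along each disc then raises both $\chi(N)$ and $\chi(S)$ by one. Conversely, an admissible surface in the cut manifold glues up to an admissible surface in $N$. ∎

For a connected plane graph $G\subset P$ whose edges are crossings, let $N_G$ be the complement of a neighbourhood of $G$ made of balls and solid tubes. Its curve system $\gamma$ runs along the equators and tubes as above.

**Proposition 2.2.** *We have $g(K,h,\delta)=g(K)+\sum\operatorname{def}(N_G)$, summed over the shaded invariant blocks. In the intravergent case the only such block is that of $e_0$.*

*Proof.* Cut $M$ along the meridian discs of the solid tubes it contains. Lemma 2.1 applies, and the result is the disjoint union of the $N_{G_R}$ over shaded regions $R$.

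Suppose an invariant piece $N_G$ has a cut vertex. Then some face has two corners at one vertex $v$. An arc joining them in the face extends above and below $P$ to a product disc. This disc splits $N_G$ into $N_{G_1}\sqcup N_{G_2}$, where $G=G_1\cup_vG_2$. We choose the arc as follows, so that Lemma 2.1 applies.

- If the face is not invariant, any arc is disjoint from its image.
- Suppose the face is invariant and $D$ is transvergent. If both corners meet the same open side of the axis, join them on that side. Otherwise $v$ is on the axis, and we join one corner to its mirror image by an invariant arc.
- Suppose the face is invariant and $D$ is intravergent. Then $hv\ne v$. By the Jordan curve theorem the two corners at $v$ do not interlace their images. So the arc can be chosen disjoint from its image.

Each step reduces the number of edges in the invariant pieces concerned. We end with the invariant blocks, some invariant balls corresponding to single vertices, and pairs of exchanged pieces. An invariant ball contains an admissible disc and has defect $0$.

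An exchanged pair $N'\sqcup hN'$ also has defect $0$. One of the two halves of $\partial N'$, pushed inside, is a surface with boundary $\gamma$ and Euler characteristic $\chi(N')$. Suppose there were such a surface, without closed components, of larger Euler characteristic. Gluing it to the pushed-in parts of $F$ in all other pieces would give a Seifert surface of genus less than $g(K)$, which is impossible.

Finally, consider the intravergent case. The involution fixes no edge of the tree whose vertices are regions and whose edges are Seifert circles. So exactly one region is invariant. Each subsequent cut leaves exactly one invariant piece, the one containing $\delta$. Now apply (2). ∎

## 3. A rank formula for the defect

Fix an invariant block $G$ with $V$ vertices and $E$ edges. Its faces cut $N_G$ into an upper and a lower ball. All its crossings have the same sign, so $\gamma$ alternates between overpasses and underpasses. After a small equivariant isotopy, $\gamma$ crosses $P$ exactly once in each of the $2E$ corners of $G$.

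In the transvergent case, the *trace* of a state consists of its arcs, their mirror images, and the gaps. Let $t$ be the number of feet. A *resolution* chooses one of the two pairs of opposite quadrants at each foot. Every spoke starts in $I$: otherwise its corner and the mirror corner would be two corners of one face at one vertex.

In the intravergent case, a *state* is an invariant family of non-crossing chords in the faces of $G$, with one end in each corner. It is its own trace, and $t=0$.

The trace and the overpasses form closed *upper circuits*, which turn around the chosen quadrants at the feet. The trace and the underpasses form *lower circuits*, which turn around the other quadrants. Let $c_+$ and $c_-$ be their numbers.

**Lemma 3.1.** *We have $2\operatorname{def}(N_G)=\min(V+t-c_+-c_-)$, over all resolved states.*

*Proof.* Let $\Theta$ be the union of $\gamma$ and a trace. It has $2E$ vertices of degree three and $t$ of degree four, so $\chi(\Theta)=-E-t$. Also $\chi(N_G)=V-E$. We must therefore show that the maximal Euler characteristic of an admissible surface is the maximum of
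$$c_++c_--E-t.\tag{3}$$

*Construction.* In the transvergent case, span the upper circuits by discs with disjoint interiors in the upper ball, and add their images under $h$. At each foot the four quadrants form a saddle $z=\pm xy$.

In the intravergent case each ball is invariant. The circuit through one fixed point of its boundary is reflected by $h$, and so passes through the other fixed point. It bounds an invariant disc containing the axis of the ball. Span the other circuits by discs exchanged in pairs.

In both cases we obtain an admissible surface with Euler characteristic (3).

*Estimate.* Let $S$ be admissible, and put it in equivariant general position. In the intravergent case it is transverse to the faces. The component of $S\cap f_0$ through the pole is an arc, because an invariant circle cannot have exactly one fixed point.

In the transvergent case $S$ contains the gaps. By rotating it slightly about them, arrange that its tangent plane passes through the horizontal position transversally, at finitely many points. These points are saddles, which we also call feet. Elsewhere $S$ is transverse to the faces.

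Use paired compressions to remove all intersection circles missing the axis. Now cut $S$ along the faces. The upper and lower parts have $c_+$ and $c_-$ boundary circles and no closed components. Hence $\chi(S)$ is at most (3), computed for $S\cap P$.

This intersection is the trace of a state unless some arc in $\Delta$ joins two feet. In that case take an innermost such arc; its feet are consecutive. Delete it and its mirror image from the intersection pattern. This lowers $t$ by two.

The two deleted arcs and the axis segment between their feet carried one through strand and at most one closed upper circuit. The same holds for lower circuits. So $c_+$ and $c_-$ each drop by at most one, and (3) does not decrease. Repeating this step gives a resolved state. ∎

A *wall* is a directed graph in the sphere whose complementary components are labelled $0$ or $1$, with $1$ on the left and $0$ on the right of every edge.

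Let $\Gamma$ be the union of $G$ and the trace of a state. Around each vertex of $G$, edges of $G$ alternate with arcs of the trace. All degrees are even, so $\Gamma$ can be made a wall. Since $G$ is connected, we can choose the labels so that:

$(\ast)$ *Edges of $G$ run from white to black. The other arcs leave black vertices of $G$ and enter white ones.*

In particular, every chord joins a black vertex to a white one. The involution exchanges the labels, since it exchanges the two sides of the axis or of $e_0$.

At every vertex of $G$, the upper circuits pair each edge with the next arc in one fixed rotational sense. This is where we use that all crossings have the same sign. After exchanging the words upper and lower if necessary, the upper circuits turn around the $0$-angles at black vertices and around the $1$-angles at white vertices. The lower circuits do the opposite.

Colour each foot black or white so that the same rule holds there. Thus resolutions correspond to arbitrary colourings of the feet. Call a spoke *positive* if its two ends have the same colour, and *negative* otherwise. Let $t_+$ and $t_-$ be their numbers.

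Subdivide each positive spoke, and its mirror image, by a vertex of the opposite colour. Let $U_0$ consist of $I$ and the subdivision vertices in $\Delta$.

For a bipartite graph $W$, let $\rho(W)$ be the rank over $\mathbb F_2$ of its black-by-white adjacency matrix, with edges counted with multiplicity. Write $W[U]$ for the subgraph induced on $U$.

**Proposition 3.2.** *In the transvergent case,*
$$\operatorname{def}(N_G)=\min\Big(\frac n2-1+\frac{t_--t_+}{2}+2\rho(\Gamma[U_0])\Big)\tag{4}$$
*over all resolved states. In the intravergent case, $\operatorname{def}(N_G)=\min\rho(\Gamma)$ over all states.*

*Proof.* Pushed apart at the vertices, the upper circuits become $c_+$ disjoint circles in the sphere. They have $c_++1$ complementary components. These components arise by merging $1$-faces of $\Gamma$ at black vertices and $0$-faces at white vertices.

Consider the transvergent case, and put $\rho=\rho(\Gamma[U_0])$. Reflection identifies the $1$-faces outside $\Delta$ with the $0$-faces inside. So the number of merged $1$-faces is the dimension of the space of $\mathbb F_2$-valued functions $\varphi$ on all faces in $\Delta$ such that:

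- $\varphi$ is constant around each black vertex on $\partial\Delta$;
- $\varphi$ agrees on equally labelled faces around each black vertex of $U_0$.

Equivalently, $\varphi$ jumps by one and the same amount $y(b)$ across all non-boundary edges at a black vertex $b$, and $y(b)=0$ for $b\in\partial\Delta$.

Every non-boundary edge has exactly one black end. A function $y$ therefore determines $\varphi$ up to a constant, provided that the jumps around each interior vertex sum to zero. At black vertices this is automatic, since degrees are even. At white vertices it says that $y$ lies in the left kernel of the adjacency matrix of $\Gamma[U_0]$.

The dimension is thus $1+\#\{\text{black vertices of }U_0\}-\rho$. Adding the corresponding count for white vertices gives
$$c_+=c_-=1+|I|+t_+-2\rho.$$
Since $V=n+2|I|$, Lemma 3.1 gives (4).

In the intravergent case, count the components for the upper and lower circuits together. Faces of both labels are then merged at black vertices, and the same argument on the whole sphere counts $1+\#\{\text{black vertices}\}-\rho(\Gamma)$ such components. Adding the white count gives $c_++c_-+2=2+V-2\rho(\Gamma)$. Apply Lemma 3.1. ∎

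## 4. Simplifying walls

We ignore isolated vertices when speaking of faces and components. For a face $Z$ of a plane graph, let $|Z|$ be the number of its angles at vertices of degree at least three. Call $Z$ *small* if it is an open disc, no edge has $Z$ on both sides, and $|Z|\le3$.

**Lemma 4.1.** *Deleting the boundary edges of a small face of a bipartite plane graph does not increase $\rho$.*

*Proof.* After exchanging the colours if necessary, at most one of the counted angles of $Z$ is at a white vertex. Let $y$ be a function on the black vertices that lies in the left kernel. It takes equal values at the two neighbours of a white vertex of degree two. So $y$ is constant on the black vertices of $\partial Z$.

The edges deleted at a white vertex come in pairs, one pair for each angle of $Z$ there. Hence $y$ remains in the kernel. ∎

In a wall, deleting the boundary of a face and switching the label of that face gives another wall.

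For a connected plane graph with minimum degree at least two, Euler's formula reads
$$\sum_{\deg v\ge3}(4-\deg v)+\sum_Z(4-|Z|)=8.\tag{5}$$
The identity remains true if some vertices of degree two are also counted, both in the first sum and in $|Z|$.

**Lemma 4.2.** *If all degree three vertices of such a graph lie on one face $Z_0$, then some other face has $|Z|\le3$.*

*Proof.* The face $Z_0$ and the vertices together contribute at most $4$ to (5). ∎

**Restoring edges.** Suppose a wall consists of some edges of $G$ and some arcs in the faces of $G$, and satisfies $(\ast)$. Along each missing edge of $G$, insert a thin bigon labelled oppositely to its surroundings. Its two sides have opposite directions. Regard the side running from white to black as the edge, and the other side as a chord.

The result is a wall containing $G$ and satisfying $(\ast)$. Directions alternate around each vertex, so every corner now contains exactly one arc end. The mod 2 adjacency matrix has not changed.

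## 5. Proof of Theorem A

Suppose $C$ covers $s$. Let $t_{\rm in}$ and $t_{\rm out}$ count the spokes starting in $C$ and in $I\setminus C$. We first show that
$$w(s,C)=\frac n2-1+2|C|+\frac{t_{\rm out}-t_{\rm in}}2.\tag{6}$$

A vertex of $I$ has $\deg_H$ corners, and a vertex of $X$ has $\deg_H-1$. Let $m$ be the number of edges minus the number of chords joining $X\cup C$ to $I\setminus C$. Counting corners on each of these two sets gives
$$t_{\rm out}=m,\qquad t_{\rm in}=m+2\operatorname{ed}(C)-2\operatorname{ch}(s,C)-n.$$
This proves (6). By Proposition 2.2, it remains to prove $\operatorname{def}(N_G)=\varepsilon(G)$.

**The inequality $\operatorname{def}(N_G)\le\varepsilon(G)$.** Given $s$ and a cover $C$, make exactly the spokes starting in $C$ positive. Every nonzero entry of the matrix of $\Gamma[U_0]$ lies in a row or column indexed by $C$. So its rank is at most $|C|$. Compare (4) and (6).

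**The reverse inequality.** Take a resolved state attaining (4), and put $\rho_0=\rho(\Gamma[U_0])$. Start with $W=\Gamma$ and $U=U_0$. We delete edges from $W$, always together with their mirror images, and remove vertices from $U$. Throughout, we preserve three properties:

- (i) $W$ is a wall.
- (ii) All vertices not in $U$ lie in the *outer* face of $W[U]$, meaning the face that contains the axis.
- (iii) $|U_0\setminus U|+\rho(W[U])\le\rho_0$.

By (ii), the inner faces of $W[U]$ are faces of $W$. By (i), a vertex of odd degree in $W[U]$ has a neighbour outside $U$, so it lies on the outer face. As long as $W[U]$ has an edge, perform one of the following steps.

*Step 1: $W[U]$ has a vertex $x$ of degree one.* Its edge lies on the outer face, and hence so does its neighbour $y$. Remove $y$ from $U$. The row or column of $x$ had a single nonzero entry, at $y$, so the rank drops by exactly one. All three properties persist.

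*Step 2: $W[U]$ has no vertex of degree one.* Choose an innermost component. By Lemma 4.2 it has an inner face $Z$ with $|Z|\le3$. This is a face of $W$, so by (i) no edge has it on both sides. Thus $Z$ is small in $W[U]$. Delete its boundary and switch its label. Property (iii) persists by Lemma 4.1, and (i) and (ii) clearly persist.

A subdivision vertex has degree at most one in $W[U]$. So only edges and chords with both ends in $I$ are ever deleted from $\Delta$.

The process stops when $W[U]$ has no edges. Obtain $C\subset I$ from $U_0\setminus U$ by replacing each subdivision vertex with the starting vertex of its spoke. Then $|C|\le\rho_0$, and every positive spoke starts in $C$. No edge or chord of $W$ joins two vertices of $I\setminus C$.

Restore the missing edges of $G$. This gives a state $s'$ with the original spokes, and $C$ covers it. Since $t_{\rm in}\ge t_+$, formula (6) shows that $w(s',C)$ is at most the value (4). ∎

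## 6. Proof of Theorem B

By Propositions 2.2 and 3.2, we must show that $\min\rho(\Gamma)=d(G)$. The involution exchanges the ends of $e_0$. So it exchanges the vertex colours, and each orbit consists of one black and one white vertex.

### From a route to a state

Form $G^+$ by adding a centre to each face of $G$ and joining it to every corner of that face. Take the pole $o$ as the centre of $f_0$. Direct the edges of $G$ from white to black. Direct the new edges from black vertices to centres and from centres to white vertices. The involution reverses all directions.

An optimal route gives a directed walk $p$ in $G^+$ from $o$ to an end of $e_0$. For a suitable sign,
$$z=p-h_*p\pm e_0$$
is a 1-cycle with $h_*z=-z$. Its coefficient on $e_0$ is odd, and its other coefficients are nonnegative.

Write $z=\partial u$, where $u$ is an integer-valued function on the faces of $G^+$. Then $u+u\circ h$ is constant. The two sides of $e_0$ show that this constant is odd, so we may normalise it to be $1$.

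Label a face $1$ if $u\ge1$, and $0$ otherwise. The involution exchanges the labels. The edges separating different labels form an invariant wall. It is contained in the support of $z$ and passes through both poles. Its directions agree with those of $G^+$, except possibly on $e_0$.

At each centre, incoming and outgoing wall edges alternate. Join them equivariantly in non-crossing pairs to form chords. At $o$, do this by joining one opposite pair and pairing the others parallel to it.

If $e_0$ runs from black to white, replace it by three parallel arcs of alternating directions: a chord, the edge $e_0$, and another chord. Now restore the missing edges. We obtain a state.

In its matrix, only the rows of the $d(G)+1$ black vertices of $p\cup hp$ can be nonzero. These rows sum to zero, because every white vertex has even degree. Hence $\rho(\Gamma)\le d(G)$.

### From a state to a route

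Given a state, consider the invariant walls $W\subset\Gamma$ with the inherited directions, with labels exchanged by $h$, and with $\rho(W)\le\rho(\Gamma)$. Choose one with the fewest edges. Both poles lie on $W$, because $h$ exchanges the labels.

Let $\overline W=W/h$ in the quotient sphere, regarding the poles as vertices of degree one. All its other vertices have even degree.

*The graph $\overline W$ has no small face.* Such a face would lift to two small faces with no common edge. By Lemma 4.1 we could delete their boundaries one after the other, contradicting minimality.

*The graph $\overline W$ is connected.* The two poles lie in one component, by parity of degrees. Any other component has only even degrees and hence no bridges. An innermost one would have a small face by Lemma 4.2.

*The graph $\overline W$ is a path between the poles with disjoint odd cycles attached at vertices.* By parity, every bridge separates the poles. So each nontrivial component $Q$ of the graph obtained by deleting the bridges meets exactly two bridges.

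Apply (5) to $Q$, counting those vertices that have degree at least four in $\overline W$. The contributions are bounded as follows.

- The vertices contribute at most $2$ in total, since only two bridges have been removed from them.
- A face containing a pole contributes at most $3$, since a bridge is attached on its boundary.
- Every other face is a face of $\overline W$. It is not small, so it contributes at most $0$.

Equality must hold throughout. Thus the poles lie in different faces, each with just one counted angle, and all counted vertices have degree four in $\overline W$.

One of these faces is bounded by a cycle with a single counted vertex $v$. This cycle is attached to the rest of $\overline W$ by just two edges at $v$. One is a bridge, so the other is too, and $Q$ equals the cycle. Since $Q$ separates the poles, it lifts to a path from a vertex to its image. Its length is therefore odd, as claimed.

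Now let $k$ be the number of vertices of $\overline W$ other than the poles. Index both the rows and the columns of the matrix of $W$ by these vertices. Its off-diagonal entries count edges of $\overline W$, and its row sums vanish. So it is the mod 2 Laplacian of $\overline W$ with the poles removed.

The number of spanning trees of that graph is the product of its cycle lengths, which is odd. By the matrix-tree theorem, $\rho(W)=k-1$.

The graph $W$ is connected, because $\overline W$ is connected and contains a branch point. Its in-degrees equal its out-degrees. So it contains a directed path from the white end of the chord through $o$ to an end of $e_0$. By $(\ast)$ this path is a route. Hence $d(G)\le k-1\le\rho(\Gamma)$. ∎

## 7. Proofs of the corollaries

**Standard states.** Direct the edges of $H$ from white to black. Draw a parallel chord on the left of each edge, whenever that side lies in $\Delta$. If one end of a chord lies in an angle between an edge and a gap, slide that end into the gap to make a spoke. If both ends do, delete the chord.

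This gives a state. Using right instead of left gives another. Every subset of $I$ covers both states. Each of the $2r$ gap ends produces a spoke in at most one of them, so one of them has $t\le r$.

**Proof of Corollary C.** Apply (6) to this state with $C=\emptyset$. We get $\varepsilon(G)\le(n+r)/2-1$. Since $\varepsilon(G)$ is an integer, this is the upper bound in part 1.

For the lower bound, if $C=\emptyset$ or $r=0$, then (6) gives $w\ge n/2-1$. Otherwise form a plane graph whose vertices are the elements of $C$, the gaps, and one point outside $\Delta$. Its edges are the spokes starting in $C$ and one edge from the extra point to each gap.

This graph is bipartite. It is simple, because the faces of $G$ are bounded by simple cycles. Hence $t_{\rm in}+r\le2(|C|+r+1)-4$, and (6) gives
$$w\ge\ell/2+|C|.\tag{7}$$
This proves part 1. Part 2 follows by integrality, since $\ell$ is even when $r=0$.

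For part 3, only the case $r=2$ remains, and there $0\le\varepsilon(G)\le1$. If $w=0$, then $C=\emptyset$ by (7). The definition of $w$ then gives $\operatorname{ed}(\emptyset)\ge1$, so the two vertices of $X$ are adjacent.

Conversely, an edge joining them cuts $\Delta$ into two discs. In each disc, use the standard state that puts no chord along this edge in that disc. The empty set covers the resulting state, and $\operatorname{ch}=\operatorname{ed}-1$. So $w=0$.

The final assertion follows because part 1 gives $\varepsilon(G)>0$ when $n\ge3$. ∎

**Proof of Corollary D.** A prime special alternating diagram has a single block. The ends of its gaps are the two points of $K\cap A$, so $r=1$.

If $\delta$ is the gap, then the block is shaded, $j=\ell$, and Corollary C gives $\varepsilon(G)=\lfloor\ell/2\rfloor$. Otherwise the block is unshaded and $j=0$. This proves part 1.

For part 2, note that $2g(K)=\sum(E-V+1)$, summed over all blocks. It suffices to show that each correction term is at most $V/2-1$. This is clear for $d(G)$. For a standard state $s$, formula (6) gives
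$$w(s,\emptyset)+w(s,I)=n-2+2|I|=V-2,$$
so it also holds for $\varepsilon(G)$. ∎

**Proof of Corollary E.** Draw the axis horizontally and build each tangle from the inside out. For an entry $2a_{ij}$, add $2|a_{ij}|$ horizontal half twists along the axis. For an entry $2b_{ij}$, add $|b_{ij}|$ vertical half twists above and the same number below. Put the $|e|$ remaining half twists on the axis.

This gives a transvergent diagram. The arc $\tau$ joins the two innermost vertical strands of the first tangle, and all crossings on the axis lie on $\tau^c$.

Each twisting operation preserves the property that the four ends of a tangle point alternately in and out. So all twist regions are antiparallel. Seifert smoothing gives the following blocks.

- Each entry $2a_{ij}$ gives a cycle of length $2|a_{ij}|$ lying along the axis. If $e\ne0$, there is also such a cycle of length $|e|$.
- Each entry $2b_{ij}$ gives a cycle of length $2|b_{ij}|$ meeting the axis in two opposite vertices, unless $e=0$ and $j=1$.
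- If $e=0$, the entries $2b_{i1}$ together give one block $G_0$. It has two exchanged vertices joined by $k$ paths of lengths $2|b_{i1}|$.

The sign hypothesis makes $G_0$ homogeneous, and the other blocks are automatically so.

Blocks of the first kind have their edges on $\tau^c$, so they are shaded for $\delta=\tau$. By Corollary C, such a cycle of length $2m$ contributes $m-1$.

The other blocks lie in the regions through which $\tau^c$ runs between its crossing arcs, so they are shaded for $\delta=\tau^c$. By Corollary C, a cycle of the second kind contributes $1$ if $|b_{ij}|>1$, and $0$ otherwise.

It remains to compute $\varepsilon(G_0)$. Here $H$ is a tree with a centre $v$ and $k$ legs of lengths $|b_{i1}|$, and $X$ is its set of leaves. Every vertex of $I\setminus\{v\}$ has degree two. There are two cases.

- If $v\notin C$, then $\operatorname{ed}(C)\le2|C|$, so $w\ge k-1$.
- If $v\in C$, then $\operatorname{ed}(C)\le2(|C|-1)+k-q$, so $w\ge q+1$.

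There are no corners at the leaves. A standard state therefore attains these two bounds with $C=\emptyset$ and $C=\{v\}$ respectively. Hence $\varepsilon(G_0)=\min\{k-1,q+1\}$, and Theorem A gives the formulas. ∎

## References

- **[AK]** C. Adams and T. Kindred, *A classification of spanning surfaces for alternating links*, Algebr. Geom. Topol. 13 (2013).
- **[BGX]** F. Binns, G. Guth and Y. Xiao, *Real sutured Heegaard Floer homology*, arXiv:2607.11082.
- **[B]** K. Boyle, *Involutions of alternating links*, arXiv:2002.08191.
- **[BI]** K. Boyle and A. Issa, *Equivariant 4-genera of strongly invertible and periodic knots*, J. Topol. 15 (2022).
- **[CL]** M. Cohn and A. Lempel, *Cycle decomposition by disjoint transpositions*, J. Combin. Theory Ser. A 13 (1972).
- **[C]** P. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989).
- **[G]** D. Gabai, *Detecting fibred links in $S^3$*, Comment. Math. Helv. 61 (1986).
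- **[HHS1]** M. Hirasawa, R. Hiura and M. Sakuma, *Invariant Seifert surfaces for strongly invertible knots*, in Essays in Geometry, EMS Press, 2023; arXiv:2206.02097.
- **[HHS2]** M. Hirasawa, R. Hiura and M. Sakuma, *The equivariant genera of marked strongly invertible knots associated with 2-bridge knots*, arXiv:2312.06156.
- **[HM]** M. Hirasawa and K. Murasugi, *Genera and fibredness of Montesinos knots*, Pacific J. Math. 225 (2006).
- **[LT]** W. B. R. Lickorish and M. Thistlethwaite, *Some links with non-trivial polynomials and their crossing-numbers*, Comment. Math. Helv. 63 (1988).
- **[M]** W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).
- **[X]** Y. Xiao, *Real link Floer homology*, arXiv:2604.21240.
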